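\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Harm}{Harm}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\begin{document}

\title{A direct proof of the specialized Simpson's main estimate\\
for cyclic harmonic $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
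\maketitle

\begin{abstract}
We give a short proof of Mochizuki's exponential estimate
for cyclic harmonic $G$-bundles associated with split automorphisms.
It consists of one scalar differential inequality
and one application of the maximum principle.
It does not use Simpson's main estimate or Vinberg's theory,
and the constants are explicit.
\end{abstract}

\section{Introduction}

\subsection{Cyclic harmonic $G$-bundles}

A Hermitian metric $h$ of a Higgs bundle $(E,\theta)$ on a Riemann surface
is harmonic if it solves the Hitchin equation
$R(h)+[\theta,\theta^{\dagger}_h]=0$,
and it is decoupled if the two terms vanish separately.
Simpson's main estimate \cite{s2}, in the form of \cite{Decouple},
implies that harmonic metrics of $(E,t\theta)$ are almost decoupled
when $\theta$ is regular semisimple and $t$ is large.
In the presence of a suitable symmetry,
there is a distinguished decoupled metric,
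and all symmetric harmonic metrics are exponentially close to it.
Mochizuki \cite{Main} proved this for a general class of symmetries of $G$-bundles.
We first recall his setting.

\subsubsection{Split automorphisms}

Throughout, $G$ is a connected complex semisimple Lie group with Lie algebra $\g$,
$\sigma$ is a holomorphic automorphism of $G$ of finite order $m$,
and $\omega$ is a primitive $m$-th root of unity.
We write $\g_{\ell}$ for the $\omega^{\ell}$-eigenspace of $\sigma$ on $\g$,
and $\g_1^{\rs}$ for the set of elements of $\g_1$
which are regular semisimple in $\g$.

\begin{df}[\cite{Main}]
The pair $(\sigma,\omega)$ is split if $\g_1^{\rs}$ is non-empty
and $\g_0\cap\Ker\ad u=0$ for every $u\in\g_1^{\rs}$.
\hfill\qed
\end{df}

We assume from now on that $(\sigma,\omega)$ is split.
Fix a Cartan subalgebra $\ft$ with Weyl group $W(\ft)$.
For a regular semisimple $u\in\g$,
let $\alpha_1,\ldots,\alpha_n$ be the non-zero eigenvalues of $\ad u$,
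with multiplicity, and put
\[
 \delta(u)=\min_i|\alpha_i|,
 \qquad
 M(u)=\Bigl(\sum_i|\alpha_i|^2\Bigr)^{1/2}.
\]
The $\alpha_i$ are the values of the roots at a conjugate of $u$ in $\ft$.
Thus $\delta(\cdot)$ and $M(\cdot)$ are positive continuous functions
of the class of $u$ in $\ft^{\rs}/W(\ft)$.

\subsubsection{Compatible harmonic metrics}

Let $H\subset G$ be a closed complex subgroup
such that $\exp(\g_0)\subset H$ and $\Ad(H)$ commutes with $\sigma$.
Consider a holomorphic principal $H$-bundle $\fP_H$ on a Riemann surface $X$,
the induced $G$-bundle $\fP_G$,
and a holomorphic section $\theta$ of $\fP_H(\g_1)\otimes\Omega^1_X$.
We assume that $\theta$ is regular semisimple:
in local coordinates and trivializations,
$\theta=f\,dz$ with $f$ valued in $\g_1^{\rs}$.
The class of $f$ in $\ft^{\rs}/W(\ft)$ is denoted by $\Psi_f$.
These classes define a section $\Psi_{\theta}$ of $(\ft\otimes\Omega^1_X)/W(\ft)$.

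A Hermitian metric $h$ of $\fP_G$ is a reduction to a maximal compact subgroup.
Equivalently, it is a $C^{\infty}$-family $\rho_h$ of compact conjugations
of the fibers of $\fP_G(\g)$ (see \S\ref{subsection;conjugation}).
The metric $-B(\cdot,\rho_h\,\cdot)$ of $\fP_G(\g)$,
where $B$ is the Killing form, is also written $h$.
We call $h$ compatible with $\sigma$ if $\rho_h$ commutes with $\sigma$.
For $t\in\C^{\ast}$, let $\Harm(\fP_G,t\theta,\sigma)$ be
the set of compatible metrics satisfying
\[
 R(h)+|t|^2\,[\theta,-\rho_h(\theta)]=0.
\]
There is exactly one compatible decoupled metric $h^{\can}$
(Proposition \ref{prop;can}).
For any compatible $h$,
there is a unique section $v(h^{\can},h)$ of $\fP_H(\g_0)$
whose adjoint action is self-adjoint for $h^{\can}$
and which satisfies
$h(a,b)=h^{\can}(e^{2\ad v(h^{\can},h)}a,b)$
(Lemma \ref{lem;difference}).

\subsection{Main result}

We put $U(R)=\{z\in\C\mid |z|<R\}$.
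Our purpose is to prove the main theorem of \cite{Main},
in both its global and its uniform local form.

\begin{thm}[{\cite[Theorems 1.13 and 6.4]{Main}}]
\label{thm;main}
For any compact subset $Z\subset X$,
there are constants $A_1,A_2>0$, depending only on $(\Psi_{\theta},Z)$,
with the following property.
\begin{itemize}
 \item If $|t|\geq 1$ and $h\in\Harm(\fP_G,t\theta,\sigma)$, then
 $\bigl|v(h^{\can},h)\bigr|_{h^{\can}}\leq A_1\exp(-A_2|t|)$ on $Z$.
\end{itemize}
If $X=U(R)$, $\theta=f\,dz$,
and $\Psi_f$ takes values in a compact subset $\mathcal K$ of $\ft^{\rs}/W(\ft)$,
then the same estimate holds on $U(R_1)$ for $0<R_1<R$,
with constants depending only on $(R,R_1,\mathcal K)$.
\end{thm}

It is an immediate consequence of the following explicit estimate,
which holds for every $t\neq 0$.

\begin{thm}
\label{thm;explicit}
Suppose that $X=U(R)$ and $\theta=f\,dz$.
Let $\delta,M>0$ be constants such that
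$\delta(f)\geq\delta$ and $M(f)\leq M$ on $U(R)$.
Then every $h\in\Harm(\fP_G,t\theta,\sigma)$ satisfies
\[
 \bigl|v(h^{\can},h)\bigr|_{h^{\can}}(z)
 \leq
 \frac{6M^2}{\delta^2}\cdot
 \frac{1}{\sinh\bigl(\frac{\delta^2}{2M}\,|t|\,(R-|z|)\bigr)}
 \qquad(z\in U(R)).
\]
\end{thm}

\subsection{Previous works and the method}

\subsubsection{Previous works}

In rank two, estimates of this kind go back to
Wolf \cite{Wolf} and Minsky \cite{Minsky},
where the equation is scalar.
The Toda case for $\mathrm{SL}(n,\C)$ is studied in \cite{Collier-Li,LM2},
and the case of a symmetric pairing in \cite{LM3,MS}.
See \cite{Sagman-Smillie} for decoupling without regular semisimplicity.

The proof in \cite{Main} has four steps.
Simpson's estimate bounds $|f|_h$.
A properness result, based on Vinberg's theory \cite{Vinberg},
converts this into a bound for $v(h^{\can},h)$.
The almost orthogonality theorem of \cite{Decouple}
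shows that $[f,f^{\dagger}_h]$ is exponentially small.
Finally, a compactness argument bounds $v(h^{\can},h)$ by this commutator.

\subsubsection{The method}

We use none of these steps.
We show that a constant multiple $w$ of $|v(h^{\can},h)|^2$ satisfies
\[
 \Delta w\geq 4k^2\Bigl(w+\frac{w^2}{6}\Bigr),
\]
where $k$ is proportional to $|t|$,
and we compare $w$ with an explicit supersolution.
The quadratic term makes the bound independent of boundary values,
and the linear term makes it exponentially small.
Apart from textbook facts on semisimple Lie algebras,
the argument is self-contained.

The ingredients have the following origins.
The construction of $h^{\can}$ is that of \cite[\S3.2.3, \S6.1.2]{Main},
with the inverse function theorem in place of Vinberg's theory.
The computation of the Laplacian of $|\log(h_0^{-1}h)|^2$ in Lemma \ref{lem;laplacian}
is standard in Hermitian--Einstein theory \cite{UY,s1,Nie-Zhang}.
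The use of supersolutions which blow up on the boundary
is due to Keller \cite{Keller} and Osserman \cite{Osserman}.
What we add is a pointwise superlinear lower bound
for the Higgs term in that Laplacian (Proposition \ref{prop;key}).
It may be viewed as a quantitative form of the properness of
the norm function of Kempf and Ness \cite{Kempf-Ness}.

\begin{rem}
In {\rm\cite{Main}}, Theorem {\rm\ref{thm;main}} is applied to
the existence of compatible harmonic metrics
and to their classification in the Toda case.
We do not repeat these applications.
\hfill\qed
\end{rem}

\section{Preliminaries on semisimple Lie algebras}

\subsection{Compact conjugations}
\label{subsection;conjugation}

A compact conjugation is an anti-linear involutive automorphism $\rho$ of $\g$
such that $\langle a,b\rangle=-B(a,\rho b)$ is positive definite.
Maximal compact subgroups $K\subset G$ correspond bijectively to compact conjugations,
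and $\sigma(K)=K$ means $\sigma\rho=\rho\sigma$.
With $a^{\ast}=-\rho a$, the invariance of $B$ gives
\begin{equation}
\label{eq;basic}
 \langle a,b\rangle=B(a,b^{\ast}),
 \qquad
 (\ad a)^{\dagger}=\ad(a^{\ast}),
 \qquad
 |a|^2=\Tr\bigl(\ad a\,(\ad a)^{\dagger}\bigr).
\end{equation}
We use the following standard facts; see \cite[Chapters I, II and \S VI.1]{Knapp}.
\begin{itemize}
 \item Every derivation of $\g$ is $\ad y$ for a unique $y\in\g$.
 \item The centralizer of a regular semisimple element is a Cartan subalgebra.
 \item Every Cartan subalgebra $\ft$ is preserved by some compact conjugation.
 Moreover $\ft=\ft_{\R}\oplus\sqrt{-1}\,\ft_{\R}$,
 where $\ft_{\R}$ consists of the $x\in\ft$ such that $\ad x$ has real eigenvalues.
\end{itemize}

\begin{lem}
\label{lem;difference}
Fix a compact conjugation $\rho_0$,
and use it to define $\langle\cdot,\cdot\rangle$ and $\ast$.
Then $y\mapsto\rho=\rho_0e^{\ad y}$ is a bijection
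from $\{y\in\g\mid y^{\ast}=y\}$ to the set of compact conjugations,
and the metric of $\rho$ is $\langle e^{\ad y}\,\cdot,\cdot\rangle$.
If $\rho_0$ and $\rho$ commute with $\sigma$, then $y\in\g_0$.
\end{lem}
\pf
If $y^{\ast}=y$, then
$\rho_0e^{\ad y}=e^{-\ad y/2}\rho_0e^{\ad y/2}$ is a compact conjugation.
Conversely, given $\rho$, the map $s=\rho_0\rho$ is a $\C$-linear automorphism of $\g$,
and $-B(a,\rho b)=\langle a,sb\rangle$.
So $s$ is self-adjoint and positive.
Its eigenvalues multiply under the bracket, so $\log s$ is a derivation $\ad y$,
and $y^{\ast}=y$ by (\ref{eq;basic}).
If $s$ commutes with $\sigma$, so does $\log s$, and hence $\sigma y=y$.
\hfill\qed

\subsection{The canonical conjugation}

Let $u\in\g_1^{\rs}$, and take $\ft=\Ker\ad u$.
Since $\sigma u=\omega u$, the automorphism $\sigma$ preserves $\ft$ and $\ft_{\R}$.
Together with splitness, this gives
\begin{equation}
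\label{eq;split}
 \ft=\bigoplus_{\ell=1}^{m-1}(\ft\cap\g_{\ell}).
\end{equation}

\begin{lem}
\label{lem;canonical}
There is a unique compact conjugation $\rho_u$ which commutes with $\sigma$
and satisfies $[u,\rho_u u]=0$.
It depends only on $\ft$.
\end{lem}
\pf
Let $\rho$ be a compact conjugation.
If $[u,\rho u]=0$, then $\ad u$ is normal,
so $\ft=\Ker\ad u=\Ker\ad u^{\ast}=\rho(\ft)$.
Conversely, if $\rho(\ft)=\ft$, then $\ad x$ is normal for all $x\in\ft$.
In that case $x\in\ft$ satisfies $x^{\ast}=x$ exactly when $x\in\ft_{\R}$.
In particular, all compact conjugations preserving $\ft$ agree on $\ft$.

Fix one of them, $\rho_0$.
By Lemma \ref{lem;difference}, the others are the $\rho_0e^{\ad y}$
with $y^{\ast}=y$ and $[y,\ft]=0$, that is, with $y\in\ft_{\R}$.
In particular $\sigma\rho_0\sigma^{-1}=\rho_0e^{\ad y_1}$ for some $y_1\in\ft_{\R}$,
and
\[
 \sigma\,(\rho_0e^{\ad y})\,\sigma^{-1}=\rho_0e^{\ad(y_1+\sigma y)}
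 \qquad(y\in\ft_{\R}).
\]
So $\rho_0e^{\ad y}$ commutes with $\sigma$ if and only if $(1-\sigma)y=y_1$.
By (\ref{eq;split}), this equation has a unique solution in $\ft_{\R}$.
\hfill\qed

\subsection{A lower bound}

We put $N(x)=x+x^2/6$.
In the next proposition,
$\langle\cdot,\cdot\rangle$, $|\cdot|$ and $\ast$ are those of $\rho_u$.

\begin{prop}
\label{prop;key}
Let $u\in\g_1^{\rs}$, $0<\delta\leq\delta(u)$ and $M\geq M(u)$.
For any $y\in\g_0$ with $y^{\ast}=y$, we have
\[
 \bigl\langle [y,u],e^{\ad y}u\bigr\rangle\geq M^2N(\mu^2),
 \qquad\text{where }\ \mu=\frac{\delta^2}{2M^2}|y|.
\]
\end{prop}
\pf
We may assume $y\neq 0$.
Let $u=\sum_{\lambda}u_{\lambda}$ be the orthogonal decomposition of $u$
into eigenvectors of the self-adjoint operator $\ad y$,
and put $p_{\lambda}=|u_{\lambda}|^2/M^2$.
By (\ref{eq;basic}), the eigenvalues satisfy $|\lambda|\leq|y|$.
We claim that
\begin{equation}
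\label{eq;moments}
 \sum_{\lambda}p_{\lambda}\leq 1,
 \qquad
 \sum_{\lambda}\lambda p_{\lambda}=0,
 \qquad
 \sum_{\lambda}\lambda^2p_{\lambda}\geq\frac{\delta^2}{M^2}|y|^2.
\end{equation}
The first holds because $\ad u$ is normal, so that $|u|=M(u)$.
The second holds because $\langle[y,u],u\rangle=B(y,[u,u^{\ast}])=0$.
For the third, note that $\sigma$ is unitary, since it commutes with $\rho_u$.
By (\ref{eq;split}), $y$ is therefore orthogonal to $\ft=\Ker\ad u$.
As $\ad u$ is normal, we get $|[y,u]|\geq\delta|y|$, which is the third.

From (\ref{eq;moments}) we obtain
\[
 \sum_{\lambda>0}\lambda p_{\lambda}
 =\frac12\sum_{\lambda}|\lambda|p_{\lambda}
 \geq\frac{1}{2|y|}\sum_{\lambda}\lambda^2p_{\lambda}
 \geq\mu.
\]
Two applications of the Cauchy--Schwarz inequality give
$\sum_{\lambda>0}\lambda^2p_{\lambda}\geq\mu^2$ and
$\sum_{\lambda>0}\lambda^4p_{\lambda}\geq\mu^4$.
The function $\lambda(e^{\lambda}-1)$ is non-negative on $\R$,
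and it is at least $\lambda^2+\lambda^4/6$ for $\lambda>0$.
Hence
\[
 \frac{1}{M^2}\bigl\langle [y,u],e^{\ad y}u\bigr\rangle
 =\sum_{\lambda}\lambda e^{\lambda}p_{\lambda}
 =\sum_{\lambda}\lambda(e^{\lambda}-1)p_{\lambda}
 \geq\mu^2+\frac{\mu^4}{6}.
\]
This proves the proposition.
\hfill\qed

\section{Local estimates}

\subsection{The canonical decoupled metric}

Write $\theta=f\,dz$ locally,
and define $h^{\can}$ at each point $P$
by the conjugation $\rho_{f(P)}$ of Lemma \ref{lem;canonical}.
It is independent of the coordinate,
because $\rho_{f(P)}$ depends only on the centralizer of $f(P)$.
It is independent of the trivialization of $\fP_H$ by uniqueness.

\begin{prop}
\label{prop;can}
Around each point of $X$, there is a holomorphic trivialization of $\fP_H$
in which $h^{\can}$ is constant.
Consequently $h^{\can}$ is $C^{\infty}$,
and it is the unique decoupled metric compatible with $\sigma$.
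\end{prop}
\pf
Take any holomorphic trivialization around $P$,
and put $u=f(P)$ and $\ft=\Ker\ad u$.
Since $\ad u$ is semisimple, $\g=[\g,u]\oplus\ft$.
Taking components in $\g_1$, we get $\g_1=[\g_0,u]\oplus(\ft\cap\g_1)$.
So the holomorphic map
\[
 \g_0\times(\ft\cap\g_1)\longrightarrow\g_1,
 \qquad
 (\xi,a)\longmapsto e^{\ad\xi}a
\]
is a submersion at $(0,u)$.
Near $P$ we can thus write $f=e^{\ad\xi}a$ with $\xi$ and $a$ holomorphic.
After changing the trivialization by $\exp\xi\in H$,
the map $f$ takes values in $\ft$.
Its values are regular, so they all have centralizer $\ft$,
and $h^{\can}$ is the constant $\rho_u$.
Hence $R(h^{\can})=0$,
while $[\theta,\rho_{h^{\can}}(\theta)]=0$ by construction.
Uniqueness follows pointwise from Lemma \ref{lem;canonical}.
\hfill\qed

\subsection{A differential inequality}

Let $h\in\Harm(\fP_G,t\theta,\sigma)$ and $y=2v(h^{\can},h)$.
Below, $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $\ast$ refer to $h^{\can}$.
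For a local coordinate $z$ with $\theta=f\,dz$,
we put $\Delta=4\del_z\del_{\bar z}$.

\begin{lem}
\label{lem;laplacian}
We have
$\Delta|y|^2\geq 8|t|^2\bigl\langle[y,f],e^{\ad y}f\bigr\rangle$.
\end{lem}
\pf
The claim is local, so we may use a trivialization as in Proposition \ref{prop;can}.
Put $s=e^{\ad y}$.
Then $-\rho_h(f)=(sf)^{\ast}$,
and the Chern connection of $h$ on the adjoint bundle is $d+s^{-1}\del_zs\,dz$.
By the formula for the derivative of the exponential map,
\[
 s^{-1}\del_zs=\ad q,
 \qquad\text{where }\
 q=\int_0^1e^{-\tau\ad y}(\del_zy)\,d\tau.
\]
The curvature is $\del_{\bar z}q\;d\bar z\wedge dz$,
so the Hitchin equation reads
\[
 \del_{\bar z}q=|t|^2\,[f,(sf)^{\ast}].
\]
The automorphisms $e^{\tau\ad y}$ preserve $B$ and fix $y$.
Hence $B(y,q)=B(y,\del_zy)=\frac12\del_z|y|^2$.
We apply $\del_{\bar z}$ and use $\del_{\bar z}y=(\del_zy)^{\ast}$ to obtain
\[
 \frac18\Delta|y|^2
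 =B(\del_{\bar z}y,q)+|t|^2B\bigl(y,[f,(sf)^{\ast}]\bigr)
 =\langle q,\del_zy\rangle+|t|^2\bigl\langle[y,f],sf\bigr\rangle.
\]
Finally $\langle q,\del_zy\rangle\geq 0$,
because each $e^{-\tau\ad y}$ is a positive operator.
\hfill\qed

\subsection{Comparison on a square}

\begin{lem}
\label{lem;square}
Let $k,r>0$, and let $w\geq 0$ be a $C^2$-function
on a neighbourhood of $[-r,r]^2$ such that $\Delta w\geq 4k^2N(w)$.
Then $w(0)\leq 36/\sinh^2(kr)$.
\end{lem}
\pf
The function $b(x)=9/\sinh^2(kx)$ satisfies $b''=4k^2N(b)$ for $x>0$.
On the open square, put
\[
 \beta(x_1,x_2)=b(r+x_1)+b(r-x_1)+b(r+x_2)+b(r-x_2).
\]
Since $N$ is superadditive on $[0,\infty)$, we have $\Delta\beta\leq 4k^2N(\beta)$.
Since $\beta$ tends to $\infty$ at the boundary,
$w-\beta$ attains its maximum at an interior point.
If this maximum were positive, then at that point
\[
 0\geq\Delta(w-\beta)\geq 4k^2\bigl(N(w)-N(\beta)\bigr)>0,
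\]
which is impossible. Hence $w(0)\leq\beta(0)=4b(r)$.
\hfill\qed

\subsection{Proof of the theorems}

\subsubsection{Proof of Theorem \ref{thm;explicit}}

We put
\[
 \mu=\frac{\delta^2}{2M^2}|y|=\frac{\delta^2}{M^2}\bigl|v(h^{\can},h)\bigr|,
 \qquad
 k=\frac{\delta^2|t|}{\sqrt2\,M}.
\]
The function $\mu^2$ is $C^{\infty}$ on $U(R)$.
By Lemma \ref{lem;difference}, $y$ takes values in $\g_0$ and satisfies $y^{\ast}=y$.
So Lemma \ref{lem;laplacian} and Proposition \ref{prop;key} give
\[
 \Delta\mu^2
 \geq\frac{\delta^4}{4M^4}\cdot 8|t|^2M^2N(\mu^2)
 =4k^2N(\mu^2).
\]
For $z\in U(R)$ and $r<(R-|z|)/\sqrt2$,
the closed square with center $z$ and side $2r$ lies in $U(R)$.
By Lemma \ref{lem;square}, $\mu(z)\leq 6/\sinh(kr)$.
Letting $r$ tend to $(R-|z|)/\sqrt2$, we obtain the theorem.
\hfill\qed

\subsubsection{Proof of Theorem \ref{thm;main}}

We begin with the local form.
Let $\delta$ be the minimum of $\delta(\cdot)$
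and $M$ the maximum of $M(\cdot)$ on $\mathcal K$.
For $c>0$ and $|t|\geq 1$, we have $\sinh(c|t|)\geq\frac12(1-e^{-2c})e^{c|t|}$.
Hence Theorem \ref{thm;explicit} gives the estimate on $U(R_1)$ with
\[
 A_2=\frac{\delta^2(R-R_1)}{2M},
 \qquad
 A_1=\frac{12M^2}{\delta^2(1-e^{-2A_2})}.
\]
For the global form, cover $Z$ by finitely many coordinate discs $\{|z_j|<1\}$
such that each coordinate $z_j$ extends to a disc $\{|z_j|<3\}$ in $X$.
Write $\theta=f_j\,dz_j$.
The image $\mathcal K_j$ of $\{|z_j|\leq 2\}$ under $\Psi_{f_j}$
is a compact subset of $\ft^{\rs}/W(\ft)$ determined by $\Psi_{\theta}$.
We apply the local form with $(R,R_1,\mathcal K)=(2,1,\mathcal K_j)$,
and take the largest $A_1$ and the smallest $A_2$.
\hfill\qed

\end{document}
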